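\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.2in,bottom=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The size of higher order Thue-Morse correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Quasicrystals show that matter can have long-range order without repeating itself, and the theory of aperiodic order seeks to describe such structures \cite{BG13}. A diffraction experiment records only correlations between pairs of points. Finer information is held by the correlations of higher order, and much less is known about them.

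A standard test case is the Thue-Morse sequence $\sigma$, with values $\pm1$. Its order $n$ autocorrelation $\eta_n(m_1,\dots,m_{n-1})$ is the mean value of $\sigma(x)\sigma(x+m_1)\cdots\sigma(x+m_{n-1})$. Ong \cite{Ong22} proved a recursion for $\eta_4$ and used it to make pictures, in which the pixel $(x,y)$ is coloured according to the value of $\eta_4(x,y,z)$. Baake and Coons \cite{BC24} obtained the recursion for every order, and showed that $\eta_n=0$ for odd $n$. They also studied the sums
\[
S_{n,p}(N)=\sum_{0\le m_1,\dots,m_{n-1}<N}|\eta_n(m_1,\dots,m_{n-1})|^p .
\]
Zaks, Pikovsky and Kurths \cite{ZPK97} had found the growth exponent of $S_{2,2}$. Coons, Maz\'a\v c, Pincus-Kazmar and Stout \cite{CMPS25} proved $N^{0.6274}\ll S_{2,1}(N)\ll N^{0.6465}$, and left open both the value and the existence of an optimal exponent. Averages of the correlations over cubes, that is, Gowers norms, were estimated by Konieczny \cite{Kon19}.

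In this paper we turn the recursion into a product of independent, invertible $n\times n$ matrices. This lets us describe the size of the correlations of every even order.

\begin{theorem}\label{thm:fixed}
Let $n\ge2$ be even.
\begin{enumerate}
\item[(a)] For every real $p>0$ there is $\tau_n(p)>0$ such that $S_{n,p}(N)\asymp_{n,p}N^{\,n-1-\tau_n(p)}$ for $N\ge1$.
\item[(b)] If $p$ is an even integer, then $\tau_n(p)=\tau_p(n)$.
\item[(c)] There are $\chi_n,\varsigma_n>0$ such that, for $m$ uniform in $\{0,\dots,N-1\}^{n-1}$ and $N=2^j\to\infty$,
\[
\frac{\log|\eta_n(m)|+\chi_n\log N}{\varsigma_n\sqrt{\log N}}
\]
converges in law to a standard Gaussian. Moreover, for some $c>0$, only $O(N^{n-1-c})$ of these $m$ satisfy $\eta_n(m)=0$.
\end{enumerate}
\end{theorem}

Our main result determines these exponents when the order is large.

\begin{theorem}\label{thm:large}
Fix $p>0$ and $\eps>0$. As $n\to\infty$ through even integers,
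\[
\tau_n(p)=\frac p2-\frac{3p(p-2)}{16\,n\log2}+O(n^{-7/6+\eps}),\qquad
\chi_n=\frac12+\frac{3}{8\,n\log 2}+O(n^{-7/6+\eps}).
\]
\end{theorem}

Thus for large $n$ a typical correlation decays slightly faster than $N^{-1/2}$. The reciprocity in Theorem \ref{thm:fixed}(b) carries this information back to any fixed order. For the function in Ong's pictures we get
\[
S_{4,2}(N)\asymp N^{2.0675\ldots},\qquad \tau_4(p)=2-\frac{3}{2p\log 2}+O(p^{-7/6+\eps})\quad(p\to\infty),
\]
where the first exponent comes from an explicit cubic equation.

The case $n=2$, $p=1$ of Theorem \ref{thm:fixed}(a) settles the existence question of \cite{CMPS25}, though we do not narrow their numerical interval. For higher orders, Section 4 of the arXiv version of \cite{BC24} states that $S_{n,1}(N)=o(N^{\alpha(n-1)})$ whenever $\alpha>\log_43$. This fails for every even $n\ge6$ (Remark \ref{rem:BC}). By Theorem \ref{thm:large}, the true exponent is
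\[
n-\frac32-\frac{3}{16\,n\log 2}+O(n^{-7/6+\eps}).
\]

\section{Background}

\subsection{The Thue-Morse sequence and its autocorrelations}
Let $\sigma(x)$ be $+1$ or $-1$ according to whether the binary digit sum of $x\ge0$ is even or odd. For $N=2^j$ and $0\le u<N$ we have
\begin{equation}\label{eq:sigma}
\sigma(Ny+u)=\sigma(y)\sigma(u),\qquad \sigma(N-1-u)=(-1)^j\sigma(u).
\end{equation}

\begin{definition}
For $m=(m_1,\dots,m_{n-1})\in\Z_{\ge0}^{n-1}$, put $m_0=0$ and
\[
\eta_n(m)=\lim_{X\to\infty}\frac1X\sum_{x=0}^{X-1}\prod_{i=0}^{n-1}\sigma(x+m_i).
\]
\end{definition}

These limits exist, and the classical relations
\begin{equation}\label{eq:pair}
\eta_2(2m)=\eta_2(m),\qquad \eta_2(2m+1)=-\tfrac12\big(\eta_2(m)+\eta_2(m+1)\big)
\end{equation}
give $\eta_2(1)=-1/3$; see \cite{BC24}. From now on $n$ is even. By the second identity in \eqref{eq:sigma}, $\eta_n(m)$ is also the mean value of $\prod_i\sigma(x-m_i)$.

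\subsection{Products of random matrices}
A semigroup in $\mathrm{GL}_n(\R)$ is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces. It is \emph{proximal} if one of its elements has a simple eigenvalue of strictly largest modulus. We use the following standard results. See \cite{GR85} and \cite[Chapter 14]{BQ16}; the limit theorems are also stated in \cite[Section 2]{XGL21}.

\begin{theorem}\label{thm:RMP}
Let $G_j$ be the product of $j$ independent matrices with a common finitely supported law, whose support generates a strongly irreducible proximal semigroup. There are $\lambda\in\R$ and $\varsigma,c>0$ such that, for every nonzero vector $v$ and nonzero linear form $f$:
\begin{itemize}
\item $j^{-1}\E\log\|G_jv\|\to\lambda$;
\item $(\log|f(G_jv)|-j\lambda)/(\varsigma\sqrt j)$ converges in law to a standard Gaussian;
\item $\PP(f(G_jv)=0)=O(e^{-cj})$.
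\end{itemize}
\end{theorem}

We also use a consequence of Burkholder's inequality \cite{Bur73}. For martingale differences $D_l$ and $a\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\sum_lD_l\Big\|_{L^a}^2\le C_a\sum_l\|D_l\|_{L^a}^2 .
\end{equation}

\section{Matrices generated by the autocorrelation functions}

We index vectors in $\R^n$ by $0,\dots,n-1$ and extend them periodically to $\Z$. The standard basis is $e_0,\dots,e_{n-1}$, and $\|\cdot\|$ is the Euclidean norm.

\begin{definition}
Given $d=(d_1,\dots,d_{n-1})\in\{0,1\}^{n-1}$, put $d_0=0$. List the numbers $k+nd_k$, for $0\le k<n$, as $0=i_0<\dots<i_{n-1}$, and put $i_n=2n$. Define
\[
(A_dv)_r=\sum_{i_r\le k<i_{r+1}}(-1)^kv_k\quad(0\le r<n),\qquad
f(v)=\sum_{k\text{ odd}}v_k-\frac13\sum_{k\text{ even}}v_k .
\]
Let $G_j=A_{d^{(j)}}\cdots A_{d^{(1)}}$, with the $d^{(i)}$ independent and uniform. Let $G_0=I$ and $e=e_{n-1}$.
\end{definition}

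\begin{prop}\label{prop:matrix}
There is a bijection between the points $m\in\{0,\dots,2^j-1\}^{n-1}$ and the sequences $(d^{(1)},\dots,d^{(j)})$ under which $|\eta_n(m)|=2^{-j}|f(G_je)|$.
\end{prop}

\begin{remark}
The recursion of \cite{Ong22,BC24} gives matrices of size $2^{n-1}$. We reduce the size by sorting the shifts, and each new digit then acts on the sorted list by an inverse riffle shuffle. Related links between carries and shuffles are due to Diaconis and Fulman \cite{DF09}.
\end{remark}

\begin{proof}
Let $N=2^j$. Sort the $m_i$ as $0=x_0\le\dots\le x_{n-1}$, breaking ties by index, and set $x_{k+n}=x_k+N$. Put
\begin{equation}\label{eq:cells}
F(u)=\prod_{i=0}^{n-1}\sigma\big((u-m_i)\bmod N\big),\qquad v_k=\sum_{x_k\le u<x_{k+1}}F(u).
\end{equation}
For $j=0$ we have $v=e$.

Suppose $x_k\le u<x_{k+1}$ with $0\le k<n$. By \eqref{eq:sigma},
\[
\prod_i\sigma(Ny+u-m_i)=F(u)\,\sigma(y)^{k+1}\sigma(y-1)^{n-1-k}.
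\]
The mean over $y$ is $F(u)$ for odd $k$, and $-F(u)/3$ for even $k$. Hence $\eta_n(m)=f(v)/N$.

Now append a leading digit to each shift, replacing $x_k$ by $x_k+Nd_k$. The new sorted list is $x_{i_0},\dots,x_{i_{n-1}}$. We have $\sigma(x\bmod 2N)=(-1)^{\lfloor x/N\rfloor}\sigma(x\bmod N)$, and
\[
\sum_{i=0}^{n-1}\Big\lfloor\frac{u-x_i}N\Big\rfloor=k+1-n\qquad(x_k\le u<x_{k+1}).
\]
So on this interval the new function is $(-1)^{k+1+\sum_i d_i}F(u)$, and the new vector is $\pm A_dv$. Given the lower digits, $d$ ranges over all choices of the new digits exactly once. Induction on $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:irr}
We have $\|v\|/(3n)\le\|A_dv\|\le2\sqrt n\,\|v\|$. The $A_d$ generate a strongly irreducible proximal semigroup.
\end{lemma}

\begin{proof}
Write $A_d=M_dD$ with $D=\operatorname{diag}((-1)^k)$. Let $w=Dv$ and $P_k=w_0+\dots+w_{k-1}$. The partial sums of $M_dw$ are the numbers $P_k+d_kP_n$ for $0\le k<n$, together with $2P_n$. Therefore $|v_k|\le3\|A_dv\|_{\ell^1}$. Also $\|A_dv\|_{\ell^1}\le2\|v\|_{\ell^1}$, and the norm bounds follow.

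For $0\le r<n$, let $U_r$ be the matrix $A_d$ with $d_k=1$ exactly when $k>r$. Then $U_rv=Dv+\big(\sum_k(-1)^kv_k\big)e_r$, and so
\[
U_r^2v=v+3f_r(v)e_r,\qquad f_r(v)=\sum_{k\equiv r\ (2)}v_k-\frac13\sum_{k\not\equiv r\ (2)}v_k .
\]
The eigenvalues of $U_r^2$ are $4,1,\dots,1$, which proves proximality.

Suppose that a finite union of nonzero proper subspaces is invariant. The generators permute its maximal members. So for some $q\ge1$, each maximal member $W$ is preserved by all the maps
\[
U_r^{2q}v=v+(4^q-1)f_r(v)e_r .
\]
If some $f_r$ is nonzero on $W$, then $e_r\in W$. Since $f_k(e_r)\ne0$ for all $k$, this forces $W=\R^n$. Hence the union spans an invariant subspace $W'$ on which $f_0$ and $f_1$ vanish. Equivalently, $\sum_k v_k=\sum_k(-1)^kv_k=0$ on $W'$.

On $W'$ we have $U_r=D$, so $DW'=W'$ and $M_dW'\subset W'$. Take $w\in W'$, with partial sums $P_k$. As $P_n=0$, the matrix $M_d$ permutes $P_1,\dots,P_{n-1}$ by moving the entries with $d_k=1$ to the end. These moves generate all permutations. Since
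\[
0=\sum_{k=0}^{n-1}(-1)^kw_k=-2\sum_{k=1}^{n-1}(-1)^kP_k
\]
remains true after every permutation, all the $P_k$ with $1\le k<n$ are equal, and then they are zero. Thus $W'=0$, a contradiction.
\end{proof}

\section{Correlations of a fixed order}

\begin{lemma}\label{lem:kappa}
For each $p>0$ there is $\kappa=\kappa_n(p)>0$ such that, for every nonzero linear form $g$,
\[
\E\|G_je\|^p\asymp\kappa^j,\qquad \sum_{i=j}^{j+2n}\E|g(G_ie)|^p\asymp\kappa^j .
\]
\end{lemma}

\begin{remark}
The use of irreducibility to reverse a submultiplicative inequality is a known device; see Feng \cite{Fen09}.
\end{remark}

\begin{proof}
By irreducibility, the images of any $u\ne0$ under products of fewer than $n$ generators span $\R^n$. Compactness gives
\begin{equation}\label{eq:span}
\sum_{i<n}\E|g(G_iu)|^p\gg\|g\|^p\|u\|^p
\end{equation}
uniformly in $g$ and $u$. Consequently $\sum_{i<n}\E\|BG_iC\|^p\gg\|B\|^p\|C\|^p$ for all matrices $B,C$.

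The sequence $a_j=\E\|G_j\|^p$ therefore satisfies $a_ja_k\ll a_{j+k}\le a_ja_k$. Fekete's lemma, applied in both directions, gives $a_j\asymp\kappa^j$.

Applying \eqref{eq:span} at both ends of $G_j$ gives $\sum_{i=j}^{j+2n}\E|g(G_ie)|^p\gg a_j$. The upper bounds are immediate. The lower bound for $\E\|G_je\|^p$ follows because $\|G_ie\|\ll\|G_je\|$ for $j\le i\le j+2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Define
\begin{equation}\label{eq:tau}
\tau_n(p)=p-\log_2\kappa_n(p),\qquad \chi_n=1-\lambda/\log2,
\end{equation}
with $\lambda$ as in Theorem \ref{thm:RMP}. By Proposition \ref{prop:matrix}, $S_{n,p}(2^j)=2^{j(n-1-p)}\E|f(G_je)|^p$. Since $S_{n,p}$ is nondecreasing, Lemma \ref{lem:kappa} gives
\[
S_{n,p}(2^j)\ll2^{j(n-1-\tau_n(p))}\ll S_{n,p}(2^{j+2n}).
\]
This proves the estimate in (a). Part (c) follows from Proposition \ref{prop:matrix}, Lemma \ref{lem:irr} and Theorem \ref{thm:RMP}. We check positivity of the exponents below.

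For (b), let $p$ be even and $N=2^j$. Let $b_j(n,p)$ be the average of
\[
\prod_{a=1}^p\prod_{i=0}^{n-1}\sigma\big((u_a-m_i)\bmod N\big)
\]
over all $u_a,m_i\in\Z/N\Z$. Negating all the variables exchanges the roles of the $u_a$ and the $m_i$. Hence $b_j(n,p)=b_j(p,n)$.

On the other hand, we may translate so that $m_0=0$ and average over the $u_a$ first. By \eqref{eq:cells} this gives $b_j(n,p)=2^{-jp}\E|g(G_je)|^p$, where $g(v)=\sum_kv_k$. Lemma \ref{lem:kappa} now shows that $\limsup_jb_j(n,p)^{1/j}=2^{-\tau_n(p)}$, and (b) follows.

Since $|\eta_n|\le1$, the function $\tau_n$ is nondecreasing. So $\tau_n(2)=\tau_2(n)\ge\tau_2(2)$, and $\tau_2(2)=1-\log_2((1+\sqrt{17})/4)>0$ by \cite{ZPK97}. H\"older's inequality gives $\tau_n(p)\ge\min(1,p/2)\tau_n(2)>0$. Jensen's inequality gives $\chi_n\ge\tau_n(2)/2>0$.
\end{proof}

\begin{remark}\label{rem:BC}
As $\eta_2(0)=1$, we have $\tau_n(1)\le\tau_n(2)=\tau_2(n)\le1$. Hence $S_{n,1}(N)\gg N^{n-2}$. Since $n-2>(n-1)\log_43$ for $n\ge6$, the bound from \cite{BC24} quoted in the introduction fails for these even $n$. We do not decide it for $n=4$. Their bound for $n=2$ is unaffected, as is their conclusion that $S_{n,p}(N)=o(N^{n-1})$.
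\end{remark}

\section{Correlations of large order}

We now prove Theorem \ref{thm:large}. We introduce a quadratic form $Q$ for which $2^{-j}Q(G_jv)$ is almost a martingale. Once the vector has spread over its $n$ coordinates, the relative variance of a step is on average close to $3/(2n)$. A Taylor expansion then gives the exponents.

Fix $0<\eps<1/100$ and let $n$ be large. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Implied constants never depend on $n$ or on the starting vector.

\subsection{A quadratic form}
Let $\rho=-1/3$. For a nonzero $n$-periodic $v$, put
\[
y_k=\sum_{i\le k}\rho^{k-i}v_i,\qquad z_k=\sum_{i\ge k}\rho^{i-k}v_i,\qquad
h_k=y_k^2-\rho^2y_{k-1}^2=v_k^2+2v_k\sum_{i<k}\rho^{k-i}v_i,
\]
\[
Q(v)=\sum_{k\bmod n}h_k=\frac89\sum_{k\bmod n}y_k^2,\qquad
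\mu(v)=\frac{\max_kv_k^2}{Q(v)},\qquad R_t=\frac{Q(G_tv)}{2^tQ(v)} .
\]
From $v_k=y_k-\rho y_{k-1}$ we get $\frac12\|v\|^2\le Q(v)\le2\|v\|^2$, so $\frac1{2n}\le\mu\le2$. Also $y_k^2,|h_k|\ll\mu Q$ and $\sum_{k\bmod n}|h_k|\ll Q$. Lemma \ref{lem:irr} gives $|\log R_1|\ll\log n$. We normalise $Q(v)=1$ whenever convenient.

\subsection{Several steps at once}
Think of $k\in\Z$ as a \emph{cut} between $v_{k-1}$ and $v_k$. Each step changes the sign across every remaining cut, discards half of the cuts, and adds up the entries that are no longer separated.

Let $T=2^t$. After $t$ steps, the surviving cuts are those in the classes $k+na_k\bmod Tn$, for $0\le k<n$. Here $a_0=0$, and the other $a_k$ are independent and uniform modulo $T$, since each step chooses one more binary digit of each. Adding a common uniform residue to all the $a_k$ changes $G_tv$ only by a translation and a sign. These affect none of our estimates, so we take all $n$ of the $a_k$ to be independent and uniform.

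The \emph{level} $L_i$ of the cut $i=k+nb$ is the largest $L\le t$ with $b\equiv a_k\pmod{2^L}$. The survivors are the cuts of level $t$, and the accumulated sign change across cut $i$ is $(-1)^{\min(L_i+1,t)}$. Set
\[
\phi_i=\begin{cases}(-1)^{L_i+1},&L_i<t,\\ (-1)^t\rho,&L_i=t.\end{cases}
\]
Any $n$ consecutive levels are independent, with $\PP(L_i=L)=2^{-L-1}$ for $L<t$ and $\PP(L_i=t)=1/T$. Hence
\[
\E\phi_i=\rho,\qquad \E\phi_i^2=\beta:=1-\frac{8}{9T}.
\]
Define
\[
Y_k=\sum_{i\le k}v_i\prod_{i<l\le k}\phi_l,\qquad Z_k=\sum_{i\ge k}v_i\prod_{k<l\le i}\phi_l,\qquad H_k=Y_k^2-\phi_k^2Y_{k-1}^2 .
\]
Since $Y_k=v_k+\phi_kY_{k-1}$, we have
\begin{equation}\label{eq:H}
H_k-h_k=2v_k(Y_k-y_k).
\end{equation}

Suppose that $l<l'$ are consecutive survivors, enclosing entry number $r$ of $G_tv$. Then the definitions and a telescoping sum give
\begin{equation}\label{eq:dict}
Y_{l'-1}=\pm y_r(G_tv),\qquad Z_l=\pm z_r(G_tv),\qquad \sum_{l\le k<l'}H_k=h_r(G_tv).
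\end{equation}
In particular $Q(G_tv)=\sum_{k\bmod Tn}H_k$.

We compare this with the \emph{independent model}, in which all levels are independent. Assume $T\le n^{1-\eps}$ and $Q(v)=1$. Keep the levels in a window of $n$ consecutive cuts, and resample all the others independently.

If $k$ is at least $n/5$ away from the ends of the window, then $Y_k$ and $Z_k$ change by negligible amounts in every $L^a$. Indeed, the change in $Y_k$ is the change at the left end of the window, multiplied by a product of at least $n/5-1$ independent $\phi$'s. This product has $L^{2a}$ norm $O(e^{-c_an/T})$. The first factor has $L^{2a}$ norm $O(Tn)$: in the true model any $Tn$ consecutive cuts include $n$ survivors, and in the independent model we use Minkowski's inequality. The same argument applies to $Z_k$. So we may use the independent model for indices in an interval of length at most $n/2+2$, at negligible cost.

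\begin{lemma}\label{lem:block}
Let $Q(v)=1$, $T=2^t\le n^{1-\eps}$ and $\theta=\min(1,T\mu(v))$. Fix $a\ge2$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] $\|\sum_{k\in J}(H_k-h_k)\|_{L^a}\ll\theta^{1/2}$ for every interval $J$ of length at most $n/2$.
\item[(ii)] $\E R_t-1$ is negligible, and $\|R_t-1\|_{L^a}\ll\theta^{1/2}$.
\item[(iii)] W.o.p., $R_t\,\mu(G_tv)\le n^\gamma\theta/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the independent model $\E Y_k=y_k$. Iterating the recursion for $Y_k$ in two ways gives
\[
Y_k-y_k=\sum_{l\le k}(\phi_l-\rho)\,y_{l-1}\prod_{l<i\le k}\phi_i=\sum_{l\le k}\rho^{k-l}(\phi_l-\rho)\,Y_{l-1}.
\]
The first series has martingale differences as $l$ decreases, and the second as $l$ increases. Since $\E|\phi_i|^a\le\beta$, the first series and \eqref{eq:burk} give
\begin{equation}\label{eq:Y}
\|Y_k\|_{L^a}^2\ll\sum_{l\le k}\beta^{2(k-l)/a}y_l^2\ll\theta .
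\end{equation}
Here we get the bound $T\mu$ from $y_l^2\ll\mu$, and the bound $1$ by summing over periods. The second series, with \eqref{eq:H} and \eqref{eq:burk}, gives
\[
\Big\|\sum_{k\in J}(H_k-h_k)\Big\|_{L^a}^2\ll\theta\sum_l\Big(\sum_{k\in J,\ k\ge l}3^{l-k}|v_k|\Big)^2\ll\theta\sum_{k\in J}v_k^2\ll\theta .
\]
As $\theta\ge1/(2n)$, both bounds transfer to the true model, where $\E H_k-h_k$ is negligible. This proves (i). Dividing a period of length $Tn$ into $2T$ intervals proves (ii).

By \eqref{eq:dict}, $TR_t\,\mu(G_tv)\ll\max_{k\bmod Tn}Y_k^2$. Now (iii) follows from \eqref{eq:Y} with $a$ large, Markov's inequality and a union bound.
\end{proof}

Call $v$ \emph{flat} if $\mu(v)\le n^{-1+3\eps}$.

\begin{lemma}\label{lem:persist}
Let $t\le2\log_2n$. For every $v$ and each fixed $a$, we have $\|R_t\|_{L^a}\ll1$. If $v$ is flat, then w.o.p.\ $|R_t-1|\le n^{-1/3}$ and $\mu(G_tv)\le n^{-1+4\eps}$.
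\end{lemma}

\begin{proof}
Split the $t$ steps into $K=O(1/\eps)$ blocks, each of length at most $\eps\log_2n$. Apply Lemma \ref{lem:block} to each block, conditionally on the earlier ones. Part (ii) gives the moment bound.

While $\mu\le n^{-1+4\eps}$, parts (ii) and (iii) show that w.o.p.\ a block multiplies $R$ by $1+O(n^{-2/5})$ and multiplies $\mu$ by at most $n^{\eps/K}$. This proves the second claim.
\end{proof}

The moment bound and the Cauchy--Schwarz inequality let us discard events of negligible probability from the expectations below.

\subsection{The variance of a step}

\begin{lemma}\label{lem:one}
Let $c_g=\frac12\big((5/9)^g+(-1/3)^g\big)$ and
\[
V(v)=\frac{64}{81}\sum_{l\bmod n}\ \sum_{g\ge0}c_g\,y_{l-1}^2\,z_{l+g+1}^2 .
\]
Then $\E(R_1-1)^2$ differs from $V(v)/Q(v)^2$ by a negligible amount.
\end{lemma}

\begin{proof}
Let $Q(v)=1$. For $t=1$ we have $\phi_l=\rho+\frac23\xi_l$, where any $n$ consecutive $\xi_l$ are independent fair signs and $\xi_{l+n}=-\xi_l$. Expand
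\[
R_1=\frac12\sum_{k\bmod n}(H_k+H_{k+n})
\]
in the $\xi_l$. Terms of odd degree cancel, and the constant term is $1$. Grouping the others by their smallest index $l$ and largest index $l+g+1$ gives
\[
R_1-1=\frac89\sum_{l\bmod n}\ \sum_{g\ge0}y_{l-1}z_{l+g+1}\,\xi_l\xi_{l+g+1}\sum_{B}\Big(\frac23\Big)^{|B|}\rho^{\,g-|B|}\prod_{i\in B}\xi_i ,
\]
where $B$ runs over the even subsets of $\{l+1,\dots,l+g\}$.

The sum over $B$ is the average of two products of $g$ consecutive $\phi$'s. Its $L^2$ norm is at most $(5/9)^{\min(g,n)/2}$, and its modulus is at most $3^{-n\lfloor g/(2n)\rfloor}$. So the terms with $g+1\ge n/2$ are negligible in $L^2$.

The remaining monomials involve distinct sets of residues modulo $n$, and are therefore orthonormal. Finally, $\sum_B(4/9)^{|B|}(1/9)^{g-|B|}=c_g$.
\end{proof}

Note that $0\le c_g\le(5/9)^g$ and $\sum_gc_g=3/2$, and that $V\ll Q^2$.

\begin{prop}\label{prop:var}
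Let $v$ be flat, $t=\lfloor\frac23\log_2n\rfloor$ and $\delta=n^{-1/6+4\eps}$. Then
\[
\E(R_{2t+1}-R_{2t})^2=\frac3{2n}\big(1+O(\delta)\big).
\]
\end{prop}

\begin{proof}
Let $Q(v)=1$, $T=2^t\asymp n^{2/3}$ and $\ell=\lfloor n^{1/2}\rfloor$.

\emph{The first $t$ steps.} We claim that w.o.p.\ the vector $w=G_tv$ satisfies $\mu(w)\le n^{-1+4\eps}$ and
\begin{equation}\label{eq:even}
\sum_{r\in I}h_r(w)=\frac\ell n\,Q(w)\big(1+O(\delta)\big)\quad\text{for every interval $I$ of length $\ell$.}
\end{equation}
Lemma \ref{lem:persist} gives the bound on $\mu(w)$, and also $Q(w)=T(1+O(n^{-1/3}))$.

By \eqref{eq:dict}, the sum in \eqref{eq:even} is $\sum_{k\in J}H_k$ for an interval $J$ containing $\ell$ survivors. The number of survivors in a fixed interval $J$ of length at most $Tn$ is a sum of independent Bernoulli variables, with mean $|J|/T$. By Chernoff's inequality and a union bound, w.o.p.\ every $I$ has
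\[
|J|=T\ell\big(1+O(n^{-1/5})\big)\asymp n^{7/6}.
\]
Here $\theta\le n^{-1/3+3\eps}$. Split $J$ into $O(|J|/n)$ pieces and apply Lemma \ref{lem:block}(i). W.o.p., simultaneously for all $J$ of this size,
\[
\sum_{k\in J}H_k=\sum_{k\in J}h_k+O\Big(\frac{|J|}n\,\delta\Big)=\frac{|J|}n+O(1)+O\Big(\frac{|J|}n\,\delta\Big).
\]
This proves the claim.

\emph{The next $t$ steps.} Fix such a $w$, rescale it so that $Q(w)=1$, and run $t$ fresh steps from it. The symbols $h,L,Y,Z$ now refer to $w$ and these steps. By \eqref{eq:dict},
\begin{equation}\label{eq:Vt}
V(G_tw)=\frac{64}{81}\sum_{l\bmod Tn}\ \sum_{l'>l}\mathbf 1_{\{L_l=L_{l'}=t\}}\,c_{g(l,l')}\,Y_{l-1}^2Z_{l'}^2 ,
\end{equation}
where $g(l,l')$ counts the survivors strictly between $l$ and $l'$.

The terms with $l'-l>n/2$ have negligible total expectation. This is because $|Y|,|Z|\ll Tn$, while $\E(5/9)^{g(l,l')}\le(1-\frac4{9T})^{n/2}$ and $g(l,l')\ge n\lfloor(l'-l-1)/(Tn)\rfloor$. For the other terms we pass to the independent model, where the corresponding tail is also negligible. In that model $Y_{l-1}$, $Z_{l'}$ and the levels in $[l,l']$ are independent of one another.

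The definition of $H_k$ gives $\E Y_k^2=\beta\,\E Y_{k-1}^2+h_k$, so $\E Y_k^2=\sum_{i\ge0}\beta^ih_{k-i}$. Divide this series into blocks of length $\ell$. On each block $\beta^i$ varies by a factor $1+O(\ell/T)$, and $|h_k|\ll n^{-1+4\eps}$. Thus \eqref{eq:even} yields
\[
\E Y_k^2=\frac{\ell}{n(1-\beta^\ell)}\big(1+O(\delta)\big)=\frac{9T}{8n}\big(1+O(\delta)\big).
\]
The same holds for $\E Z_k^2$. Indeed, both $h_k$ and its mirror image $w_k^2+2w_k\sum_{i>k}\rho^{i-k}w_i$ sum over an interval $I$ to $\sum_{i,k\in I}\rho^{|i-k|}w_iw_k+O(\mu(w))$.

For each $g\ge0$ there is exactly one survivor $l'>l$ with $g(l,l')=g$. Also $\PP(L_l=t)=1/T$. So \eqref{eq:Vt} gives
\[
\E V(G_tw)=\frac{64}{81}\cdot Tn\cdot\frac1T\cdot\frac32\cdot\Big(\frac{9T}{8n}\Big)^2\big(1+O(\delta)\big)=\frac{3T^2}{2n}\big(1+O(\delta)\big).
\]

\emph{The last step.} By Lemma \ref{lem:one}, $\E(R_{2t+1}-R_{2t})^2$ equals $T^{-4}\E V(G_{2t}v)$ up to a negligible error. Undoing the rescaling of $w$ contributes the factor $Q(w)^2=T^2(1+O(n^{-1/3}))$, and the result follows.
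\end{proof}

\begin{cor}\label{cor:taylor}
With $v,t,\delta$ as above and $s>0$ fixed, we have $\E R_{2t}^s=1+O(n^{-1/3})$ and
\[
\E(R_{2t+1}^s-R_{2t}^s)=\frac{3s(s-1)}{4n}+O\Big(\frac\delta n\Big),\qquad
\E\log\frac{R_{2t+1}}{R_{2t}}=-\frac3{4n}+O\Big(\frac\delta n\Big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:persist} we may restrict to the event that $|R_{2t}-1|\le n^{-1/3}$ and $\mu(G_{2t}v)\le n^{-1+4\eps}$. This gives the first estimate.

Put $x=R_{2t+1}/R_{2t}$ and condition on the first $2t$ steps. By Lemma \ref{lem:block}(ii), $x-1$ has negligible mean and $L^a$ norm $O(n^{-1/2+2\eps})$. Since $|\log x|\ll\log n$, we have
\begin{align*}
x^s-1&=s(x-1)+\tfrac12s(s-1)(x-1)^2+O\big(|x-1|^3+|x-1|^{s+3}\big),\\
\log x&=(x-1)-\tfrac12(x-1)^2+O\big(|x-1|^3\log n\big).
\end{align*}
The remainders have expectation $O(n^{-3/2+6\eps}\log n)=O(\delta/n)$. Multiply the first line by $R_{2t}^s$, take expectations, and apply Proposition \ref{prop:var}.
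\end{proof}

\subsection{The exponents}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For fixed $s\ge0$, put
\[
X_j=2^{-j}Q(G_je),\qquad M_j=\E X_j^s,\qquad B_j=\E\big[X_j^s\,\mathbf 1_{\{G_je\text{ is not flat}\}}\big].
\]
We first show that, for large $n$,
\begin{equation}\label{eq:bad}
\limsup_{j\to\infty}B_j/M_j\ll n^{-2}.
\end{equation}
Let $u=\lfloor(1-\eps)\log_2n\rfloor$. For any starting vector $v$, Lemma \ref{lem:block}(iii) gives $R_u\,\mu(G_uv)\le n^{-1+2\eps}$ w.o.p. So w.o.p.\ either $G_uv$ is flat or $R_u<n^{-\eps}$. If $v$ is flat, the second alternative has negligible probability by Lemma \ref{lem:persist}.

Moreover, Lemma \ref{lem:block}(ii) and the Paley--Zygmund inequality give $\PP(R_u\ge1/2)\ge c$ for every $v$, with $c>0$ independent of $n$. For $s>0$ it follows that
\[
M_{j+u}\ge c\,2^{-s}M_j,\qquad B_{j+u}\le n^{-\eps s}B_j+O(n^{-2})M_j .
\]
For $s=0$ it follows that $B_{j+u}\le(1-c/2)B_j+O(n^{-2})$. In either case, once $n$ is large, iteration proves \eqref{eq:bad}.

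Now let $s=p/2$ and $t=\lfloor\frac23\log_2n\rfloor$, and condition on $G_je$. Use Corollary \ref{cor:taylor} if this vector is flat, and the moment bound of Lemma \ref{lem:persist} otherwise. We get
\begin{align*}
M_{j+2t}&=M_j\big(1+O(n^{-1/3})\big)+O(B_j),\\
M_{j+2t+1}-M_{j+2t}&=M_j\Big(\frac{3s(s-1)}{4n}+O\Big(\frac\delta n\Big)\Big)+O(B_j).
\end{align*}
By \eqref{eq:bad}, all sufficiently large $j$ satisfy
\[
\frac{M_{j+1}}{M_j}=1+\frac{3s(s-1)}{4n}+O\Big(\frac\delta n\Big).
\]
Since $\E\|G_je\|^p\asymp2^{js}M_j$, Lemma \ref{lem:kappa} gives
\[
\log\kappa_n(p)=\frac p2\log2+\frac{3p(p-2)}{16n}+O\Big(\frac\delta n\Big).
\]

Similarly, \eqref{eq:bad} with $s=0$, Corollary \ref{cor:taylor} and the bound $|\log R_1|\ll\log n$ give
\[
\E\log(X_{j+1}/X_j)=-\frac3{4n}+O\Big(\frac\delta n\Big)
\]
for all large $j$. Hence $\lambda=\frac12\log2-\frac3{8n}+O(\delta/n)$.

Substitute these two estimates in \eqref{eq:tau}. As $\delta/n=n^{-7/6+4\eps}$ and $\eps$ can be taken arbitrarily small, the theorem follows.
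\end{proof}

\section{Consequences for the 4th order pictures}

\begin{cor}\label{cor:peaks}
Fix an even $n$ and $\eps>0$. As $p\to\infty$,
\[
\tau_n(p)=\frac n2-\frac{3n(n-2)}{16\,p\log2}+O(p^{-7/6+\eps}).
\]
For fixed $0<\gamma\le1$, the number of $m\in\{0,\dots,N-1\}^{n-1}$ with $|\eta_n(m)|\ge\gamma$ is $N^{n/2-1+o(1)}$.
\end{cor}

\begin{proof}
For even $p$, the first claim is Theorem \ref{thm:large} combined with Theorem \ref{thm:fixed}(b). Monotonicity of $\tau_n$ extends it to real $p$.

The count is at most $\gamma^{-p}S_{n,p}(N)$ for every $p$, which gives the upper bound. For the lower bound, $\eta_n(m)=1$ whenever $m_1=0$, $m_2=m_3$, \dots, $m_{n-2}=m_{n-1}$.
\end{proof}

\begin{cor}\label{cor:four}
Let $\omega=1.0479\ldots$ be the largest root of $16x^3-10x^2-9x+2$. Then $S_{4,2}(N)\asymp N^{2+\log_2\omega}$.
\end{cor}

\begin{proof}
Write $a=\eta_2(m)$ and $b=\eta_2(m+1)$. Let $W_j$ be the sum over $0\le m<2^j$ of the column vector $(a^4+b^4,\ a^3b+ab^3,\ a^2b^2)$. By \eqref{eq:pair}, the pair $(a,b)$ gives rise to the pairs $(a,-\frac{a+b}2)$ and $(-\frac{a+b}2,b)$. Expanding,
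\[
W_{j+1}=\frac1{16}\begin{pmatrix}18&8&12\\-10&-16&-12\\4&8&8\end{pmatrix}W_j .
\]
The eigenvalues are the roots of the stated cubic, and lie in $(-1,0)$, $(0,1)$ and $(1,2)$. The first entry of $W_j$ is at least $1$, so the largest root must contribute to it. Thus $S_{2,4}(2^j)\asymp\omega^j$, and $\tau_4(2)=\tau_2(4)=1-\log_2\omega$.
\end{proof}

The picture with parameter $z$ in \cite{Ong22} shows $\eta_4(x,y,z)$ for $0\le x,y\le z$. The pictures with $Z\le z<2Z$ are disjoint slices of the cube $[0,2Z)^3$, and each has more than $Z^2$ pixels. Fix $0<\gamma\le1$. Markov's inequality, Theorem \ref{thm:fixed}(c) and Corollary \ref{cor:peaks} show that all but $o(Z)$ of these pictures have the following properties.
\begin{itemize}
\item The proportion of pixels with $\eta_4=0$ is $O(z^{-c'})$, for a constant $c'>0$.
\item All but a proportion $o(1)$ of the pixels have $|\eta_4|=z^{-\chi_4+o(1)}$.
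\item At most $z^{o(1)}$ pixels have $|\eta_4|\ge\gamma$.
\end{itemize}
The palette of \cite{Ong22} assigns two colours to the range $0<|\eta_4|\le0.008$. For most large $z$, these two colours therefore fill almost the whole picture.

\appendix
\section{A simple example}
Take $n=4$, $j=2$ and $m=(1,2,3)$. The lowest digits give $d^{(1)}=(1,0,1)$, so $(i_0,\dots,i_4)=(0,2,5,7,8)$ and $A_{d^{(1)}}e=(0,-1,0,-1)$.

Modulo $2$ the shifts are sorted as $m_0,m_2,m_1,m_3$. Reading the next digits in this order gives $d^{(2)}=(1,0,1)$ again, and $G_2e=(1,1,1,1)$. Proposition \ref{prop:matrix} yields
\[
|\eta_4(1,2,3)|=\tfrac14\big(2-\tfrac23\big)=\tfrac13 .
\]
This agrees with Ong's recursion, which gives $\frac12\big(\eta_4(0,1,1)+\eta_4(1,1,2)\big)=\frac12\big(1-\frac13\big)$.

\end{document}
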